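\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\bf \Large Polynomial integrals of magnetic geodesic flows on the flat 3-torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all smooth triply periodic magnetic fields in which the motion of a charged particle has an additional first integral, polynomial in momenta of arbitrary degree. Either the field has a translation symmetry and there is a linear integral, or it is a helical field superposed on a constant axial one and there is a quadratic integral. For any other field, at most countably many energy levels carry a non-constant polynomial integral. We also list the trigonometric polynomial fields with two additional integrals.
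\end{abstract}

\section{Introduction}

Which mechanical systems on a torus have first integrals polynomial in momenta? Much of the work on this old question is devoted to V.V. Kozlov's problem: does an integral of high degree force the existence of an integral of degree one or two (see~\cite{DK},~\cite{K})? For a particle on a flat $n$-torus in a trigonometric polynomial potential, Kozlov and Treshchev~\cite{KT} proved that complete integrability holds exactly when the spectrum of the potential lies on mutually orthogonal lines through the origin.

For magnetic fields the problem has been studied mainly on the 2-torus (see~\cite{ABM},~\cite{Bol},~\cite{Ta},~\cite{Ten}). There, in the analytic case, a non-zero field admits an additional polynomial integral on all energy levels only if it admits a linear one (\cite{AV}; the proof was completed in~\cite{AVS}). In dimension three, many fields with linear and quadratic integrals are known (e.g., see~\cite{MSW}), and chaotic motions have been found in ABC fields close to integrable ones (\cite{LP1},~\cite{LP2}). To our knowledge, the problem for integrals of arbitrary degree has remained open in this dimension, even for trigonometric polynomial fields. We solve it for all smooth fields on all flat 3-tori.

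Let $\Gamma\subset\mathbb{R}^3$ be an arbitrary lattice of rank three. Let $B$ be a smooth real divergence-free vector field on $\mathbb{R}^3/\Gamma$ with mean value $B_0$. The magnetic geodesic flow is given by
$$
\dot x=p,\qquad \dot p=p\times B(x). \eqno(1.1)
$$
It is Hamiltonian with respect to the magnetic Poisson bracket, with $H=\frac12|p|^2$. By an {\it integral} we mean a real first integral which is polynomial in $p$ and has smooth $\Gamma$-periodic coefficients. It is {\it additional} if it is not a polynomial in $H$. Cartesian coordinates are right-handed, and their axes need not be related to $\Gamma$.

The integrals in the following examples are checked by differentiation. All the fields are assumed to be $\Gamma$-periodic.

\begin{example}
Let $a,b$ be $\Gamma$-periodic functions independent of $x_3$. The field
$$B=(\partial_2a,\,-\partial_1a,\,b)$$
admits the integral $F_1=p_3+a$.
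\end{example}

\begin{example}
Let $\beta,\kappa,\Omega$ be non-zero constants. The field
$$B=(\beta\cos\kappa x_3,\ \beta\sin\kappa x_3,\ \Omega)$$
admits the integral $F_2=\frac{\kappa}{2}p_3^2+p\cdot B$.
\end{example}

\begin{example}
Let $f=\alpha\cos\kappa_1x_1$ and $g=\beta\cos\kappa_2x_2$, where $\alpha\beta\kappa_1\kappa_2\neq0$, and let $\mu^2=\kappa_1^2+\kappa_2^2$. The field
$$B=(-\mu g',\ -\mu f',\ \kappa_1^2f+\kappa_2^2g)$$
admits two commuting integrals
$$
F_1=p_3+\mu(f-g),\qquad F_2=\frac{p_1^2}{2}+g'p_1+f'p_2-\mu fp_3-\frac{\kappa_2^2}{2}(f-g)^2.
$$
\end{example}

A function $e\cdot p+a$ with constant $e$ is an integral exactly when $B\times e=-\nabla a$. So Example 1 describes all fields with a linear integral, and Example 2 is not among them. The latter is the well-known helical undulator in a solenoid (see~\cite{MSW}). Fixing $F_1$ in Example 3 gives a planar system of the type found in~\cite{DGRW}.

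We prove three theorems.

\begin{theorem}
The flow (1.1) has an additional integral if and only if, in suitable Cartesian coordinates, $B$ is as in Example 1 or Example 2. In particular, if there is an additional integral of any degree, then there is one of degree at most two.
\end{theorem}

\begin{theorem}
Assume that $B$ is a trigonometric polynomial or that $B_0\neq0$. The flow (1.1) has two integrals which, together with $H$, are functionally independent if and only if $B_0=0$ and, in suitable Cartesian coordinates, $B$ either depends on one coordinate only or is as in Example 3.
\end{theorem}

\begin{theorem}
Assume that $B$ is not one of the fields listed in Theorem 1. Then for every $N\geq1$ fewer than $(N+1)^3$ positive energy levels carry a non-constant first integral of degree at most $N$ in $p$ with smooth periodic coefficients. The integrals on different levels are not assumed to be related.
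\end{theorem}

For instance, the ABC field
$$
(c_1\sin x_3+c_3\cos x_2,\ \ c_2\sin x_1+c_1\cos x_3,\ \ c_3\sin x_2+c_2\cos x_1)
$$
admits an additional integral exactly when $c_1c_2c_3=0$, and two of them exactly when at least two of the $c_j$ vanish. Theorems 1 and 3 concern all smooth fields. Theorem 2 leaves open the existence of a second additional integral for fields of Example 1 with zero mean and infinitely many harmonics.

In Section 2 we reduce Theorem 3 to Theorem 1. Section 3 relates the leading term of an integral to the spectrum of the field. Theorem 1 is proved in Section 4 when the leading term has an axis of symmetry, and in Section 5 in general. Theorem 2 is proved in Section 6. Sections 5 and 6 use an algebraic statement, Theorem 4, whose proof is given in the Appendix.

The idea of examining a vertex of the convex hull of the spectrum together with a neighbouring frequency is due to Kozlov and Treshchev~\cite{KT}. For a magnetic field it turns out that all the neighbours must lie in one plane, determined by the polarization of the vertex harmonic. Infinite spectra, which may have no vertices, are treated with the help of the Sylvester--Gallai theorem.

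\section{Integrals on separate energy levels}

Theorem 3 follows from Theorem 1 and the next lemma. As in~\cite[Lemma 2]{AV}, where one and the same integral is given on several levels, the proof uses the polynomial dependence of the equations on a parameter of the level.

\begin{lemma}
If each of $(N+1)^3$ positive energy levels carries a non-constant first integral of degree at most $N$, then (1.1) has an additional integral.
\end{lemma}

\begin{proof}
On the level $|p|=1/\lambda$ put $v=\lambda p\in S^2$. A first integral $f(x,v)$ satisfies
$$
v\cdot\partial_xf+\lambda Lf=0,\qquad L=(v\times B)\cdot\partial_v. \eqno(2.1)
$$
Write $f=f_0+\ldots+f_N$, where $f_j$ is a spherical harmonic of degree $j$ in $v$. The operator $L$ preserves this degree, and $v\cdot\partial_x=X_++X_-$, where $X_\pm$ changes it by $\pm1$. Hence
$$
X_+f_j=-\lambda Lf_{j+1}-X_-f_{j+2},\qquad f_{N+1}=f_{N+2}=0.
$$
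The kernel of $X_+$ consists of the functions independent of $x$. Indeed, let $f_{j,m}$ be a Fourier coefficient of $f_j$, regarded as a homogeneous harmonic polynomial in $p$. If $X_+f_j=0$, then $|p|^2$ divides $(m\cdot p)f_{j,m}$. For $m\neq0$ it then divides $f_{j,m}$, which is therefore zero.

So $X_+$, restricted to functions with zero mean in $x$, has a linear left inverse $T$. If $c_j$ denotes the mean of $f_j$ in $x$, then
$$
f_j=c_j-T(\lambda Lf_{j+1}+X_-f_{j+2}).
$$
We normalize $c_0=0$. For arbitrary $c=(c_1,\ldots,c_N)$ these formulas define a function $K(\lambda)c$ with mean $c_1+\ldots+c_N$. It is linear in $c$ and has degree at most $N$ in $\lambda$. Substituting it into (2.1), we get a homogeneous linear system for $D=(N+1)^2-1$ unknown numbers, with coefficients of degree at most $N+1$ in $\lambda$.

By assumption this system has a non-zero solution for $(N+1)^3>D(N+1)$ values of $\lambda$. Therefore its minors of order $D$ vanish identically, and it has a polynomial solution $c(\lambda)\not\equiv0$. In $K(\lambda)c(\lambda)$ put $v=p/|p|$, $\lambda=1/|p|$, and multiply by a large power of $|p|$. We obtain a first integral $F'+|p|F''$, with $F',F''$ polynomial in $p$, which is not a function of $H$. Since $|p|$ is not a rational function, $F'$ and $F''$ are both integrals, and one of them is additional.
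\end{proof}

\section{The leading term and the spectrum}

From now on the scalar and vector products are extended to $\mathbb{C}^3$ bilinearly. Write
$$
B=B_0+\sum_{k\in\Sigma}B_ke^{ik\cdot x},\qquad B_k=ik\times A_k\neq0,\qquad k\cdot A_k=0.
$$
The {\it spectrum} $\Sigma=-\Sigma$ consists of non-zero vectors of the dual lattice. Put $\Sigma_0=\Sigma\cup\{0\}$ and $L_k=(p\times B_k)\cdot\partial_p$. For $k\in\Sigma$ we have
$$
L_k=i\big((A_k\cdot p)\,k-(k\cdot p)A_k\big)\cdot\partial_p. \eqno(3.1)
$$
If $B_k\cdot B_k\neq0$, let $\Pi_k$ be the real plane spanned by $k$ and ${\rm Re}\,(B_k/\sqrt{B_k\cdot B_k})$. The second vector points along the major axis of the polarization ellipse of the harmonic. In particular, if $k\parallel e_1$ and $B_k\parallel(0,\sigma,i\sigma')$ with real $\sigma,\sigma'$ and $|\sigma|>|\sigma'|$, then $\Pi_k$ is spanned by $e_1,e_2$.

Let $F=F^{(0)}+\ldots+F^{(N)}$ be an integral, where $F^{(j)}$ is homogeneous of degree $N-j$ in $p$, and put $F^{(j)}=0$ for $j>N$. The equation $p\cdot\partial_xF^{(0)}=0$ shows that the {\it leading term} $P=F^{(0)}$ does not depend on $x$. In terms of Fourier coefficients the other equations read
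$$
i(m\cdot p)F^{(j+1)}_m+\sum_{k\in\Sigma_0}L_kF^{(j)}_{m-k}=0,\qquad j\geq0. \eqno(3.2)
$$
By induction, $F^{(j)}_m=0$ unless $m$ is a sum of $j$ elements of $\Sigma_0$.

Define
$$
\mathcal R=\{m\in\mathbb{R}^3\setminus\{0\}:\ m\cdot\nabla P(p)=0\ \mbox{ for all } p\in m^\perp\}.
$$
For $j=0$, equation (3.2) says that $L_0P=0$ and that $L_kP$ vanishes on $k^\perp$. Since $A_k\cdot p\not\equiv0$ on $k^\perp$, formula (3.1) gives
$$
(p\times B_0)\cdot\nabla P=0,\qquad \Sigma\subset\mathcal R. \eqno(3.3)
$$
If $F$ is additional, then after subtracting a polynomial in $H$ we may assume that $P$ is not a function of $|p|$. We keep this assumption until the end of Section 5. We call a line an {\it axis} of $P$ if $P$ is invariant under all rotations about it. There is at most one axis.

\begin{lemma}
If $P$ has an axis $\mathbb{R}e$, then $\mathcal R\subset\mathbb{R}e\cup e^\perp$. If $P$ has no axis, then $\mathcal R$ lies on finitely many lines through the origin.
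\end{lemma}

\begin{proof}
The condition that $m\cdot\nabla P(m\times q)=0$ for all $q$ defines an algebraic set $Z\subset\mathbb{CP}^2$. It is invariant under conjugation, and its real points are the directions of $\mathcal R$. For generic complex $p$ the vectors $p$ and $\nabla P(p)$ are independent. A point $m\in Z$ with $m\cdot p=0$ is orthogonal to both, so a generic projective line meets $Z$ in at most one point. Thus $Z$ is either finite or the union of one line and a finite set.

In the second case the line is given by $m\cdot e=0$ with a real $e$. Taking $m=e\times p$, we see that $\mathbb{R}e$ is an axis. Conversely, if $\mathbb{R}e$ is an axis, then $\nabla P(p)$ is a combination of $e$ and $p$, so $Z$ contains this line. The remaining finite set is invariant under rotations about $e$, and its only possible real point is $e$.
\end{proof}

\begin{lemma}
Let $k,l\in\Sigma$ be linearly independent. Assume that $m=k+l\notin\mathcal R$ and that $m$ is not a sum of any other pair of elements of $\Sigma$. Then
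$$
(p\times B_k)\cdot(p\times B_l)=0\qquad\mbox{for all } p\in m^\perp. \eqno(3.4)
$$
If in addition $k\cdot l=0$, then $B_k\cdot B_k\neq0$ and $l\in\Pi_k$.
\end{lemma}

\begin{proof}
Consider the vector field $Y_k=\phi_kk-A_k$ in the $p$-space, where $\phi_k=(A_k\cdot p)/(k\cdot p)$. Then $L_k=i(k\cdot p)Y_k$ and $F^{(1)}_k=-Y_kP$. Since $\nabla\phi_k=-Y_k/(k\cdot p)$, we have
$$
[Y_k,Y_l]=(Y_k\cdot Y_l)\Big(\frac{k}{k\cdot p}-\frac{l}{l\cdot p}\Big).
$$
By (3.3), $m\notin\Sigma_0$, so for $j=1$ the sum in (3.2) has only two terms:
$$
(m\cdot p)F^{(2)}_m=(k\cdot p)Y_kY_lP+(l\cdot p)Y_lY_kP.
$$
On $m^\perp$ we have $l\cdot p=-k\cdot p$, and this equation becomes $(Y_k\cdot Y_l)(m\cdot\nabla P)=0$. The second factor is not identically zero on $m^\perp$, which proves (3.4).

Now let $k=|k|e_1$, $l=|l|e_2$, $B_k=(0,\alpha,\beta)$, $B_l=(\gamma,0,\delta)$. Put $p=(|l|s,-|k|s,t)$ in (3.4). The coefficients of $s^2$ and $st$ give
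$$
|k||l|\alpha\gamma+|m|^2\beta\delta=0,\qquad |l|\beta\gamma-|k|\alpha\delta=0.
$$
As $(\gamma,\delta)\neq0$, we get $|k|^2\alpha^2+|m|^2\beta^2=0$. Thus $B_k\parallel(0,|m|,\pm i|k|)$, and $|m|>|k|$.
\end{proof}

\section{Leading term with an axis of symmetry}

Let $\mathbb{R}e_3$ be the axis of $P$. By (3.3) and Lemma 2,
$$
B_0=\Omega e_3,\qquad \Sigma=\Sigma'\cup\Sigma'',\qquad \Sigma'\subset\mathbb{R}e_3,\quad \Sigma''\subset e_3^\perp.
$$
Writing $z=x_3$, we therefore have
$$
B=(\partial_2a-\xi_2',\ -\partial_1a+\xi_1',\ \Omega+b). \eqno(4.1)
$$
Here $a(x_1,x_2)$, $b(x_1,x_2)$ and $\xi(z)=(\xi_1,\xi_2)$ are smooth, $\Gamma$-periodic and have zero mean. If $\Sigma'$ is empty, this is Example 1. So assume that there is $k\in\Sigma'$.

Lemma 3 applies to $k$ and any $l\in\Sigma''$. Hence either $\Sigma''$ is empty, or $B_k\cdot B_k\neq0$ and $\Sigma\subset\Pi_k$. In both cases $\Sigma$ lies in a plane through the origin. If $\Omega=0$, we take the normal to this plane as the new third axis and obtain Example 1 again. It remains to treat $\Omega\neq0$.

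\begin{lemma}
If $\Omega\neq0$ and $\xi\not\equiv0$, then $\xi=\rho(\cos\psi,\sin\psi)$, where $\rho>0$ is a constant and $\psi$ is a non-constant linear function of $z$.
\end{lemma}

\begin{proof}
We use the momentum variables $w=(p_1,p_2)$ and $u=p_3+a$, and write $w^\perp=(p_2,-p_1)$. Give $u$ the weight 1 and $w$ the weight 2. The vector field (1.1) is $D_2+D_1+D_0+\ldots$, where $D_j$ raises the weight by $j$, the omitted terms lower it, and
$$
D_2=p_1\partial_1+p_2\partial_2,\quad D_1=u\partial_z+(w\cdot\xi')\partial_u,\quad D_0=-a\partial_z+(\Omega+b)\,w^\perp\cdot\partial_w.
$$
Let $G_0\neq0$ be the part of $F$ of highest weight, and let $G_1,G_2$ be the parts of the next two weights. Then
$$
D_2G_0=0,\qquad D_2G_1+D_1G_0=0,\qquad D_2G_2+D_1G_1+D_0G_0=0.
$$
The first equation shows that $G_0$ does not depend on $x_1,x_2$. In the other two we keep only the Fourier harmonics whose frequencies lie on the axis. Denoting this operation by a bar, we get
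$$
D_1G_0=0,\qquad D_1\overline{G}_1+\Omega\,w^\perp\cdot\partial_wG_0=0. \eqno(4.2)
$$

For fixed $w$, the field $D_1$ describes a particle on the $z$-circle with energy $h=\frac12u^2-w\cdot\xi(z)$. Write $G_0=R+uS$, where $R,S$ are polynomials in $h,w$ with coefficients depending on $z$. The odd and even parts in $u$ of $D_1G_0=0$ show that $R$ and $(h+w\cdot\xi(z))S^2$ are independent of $z$. The latter polynomial is divisible by infinitely many different linear forms $h+w\cdot\xi(z)$, so $S=0$. Thus $G_0=R(h,w)$.

Now average the second equation in (4.2) in time along any closed orbit of $D_1$, as in Poincar\'e's method. We obtain
$$
w^\perp\cdot R_w=R_h\,\langle w^\perp\cdot\xi\rangle. \eqno(4.3)
$$
If $R_h\equiv0$, then $R=c|w|^{2j}$, and subtracting $c(2H)^j$ lowers the weight of $F$. Since $F$ is additional, after finitely many such steps we have $R_h\not\equiv0$.

Fix a real $w$ with $R_h(\cdot,w)\not\equiv0$. For large $h$ the orbits go around the circle, and (4.3) reads
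$$
\frac{w^\perp\cdot R_w}{R_h}=\frac{\oint(w^\perp\cdot\xi)(h+w\cdot\xi)^{-1/2}\,dz}{\oint(h+w\cdot\xi)^{-1/2}\,dz}. \eqno(4.4)
$$
For non-real $h$, all values of the principal branch of $(h+w\cdot\xi)^{-1/2}$ lie in one quadrant. So the modulus of the denominator is at least $2^{-1/2}\oint|h+w\cdot\xi|^{-1/2}dz$. Consequently (4.4) continues analytically to all non-real $h$, and there its right-hand side is bounded by $\sqrt2\,|w|\max|\xi|$. The left-hand side is rational in $h$, hence constant. Letting $h\to\infty$ and using $\oint\xi\,dz=0$, we see that this constant is zero.

It follows that $w^\perp\cdot R_w\equiv0$, so $R$ is a weighted homogeneous polynomial in $h$ and $|w|^2$. In particular, $R_h(\cdot,w)\not\equiv0$ for every real $w\neq0$. Expanding the numerator in (4.4) for large $h$ gives
$$
\oint(w^\perp\cdot\xi)(w\cdot\xi)^j\,dz=0,\qquad j\geq0.
$$
So all the moments $\oint(w\cdot\xi)^{j+1}dz$ are invariant under rotations of $w$. A compactly supported measure is determined by its moments, hence the image of $dz$ under $\xi$ is rotation invariant. Its support is the curve $\xi(\mathbb{R})$, which is connected, has zero area and is not a point. This curve is therefore a circle centred at the origin, and $\xi=\rho(\cos\psi,\sin\psi)$ with a smooth non-constant $\psi$.

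Finally, take $z_0$ with $\psi'(z_0)\neq0$. Put $w=\xi(z_0)/\rho$ and use $\varphi=\psi(z)-\psi(z_0)$ as a coordinate near $z_0$. For small $\varepsilon>0$ there is a closed orbit with $h=-\rho\cos\varepsilon$ which oscillates in the interval $|\varphi|\leq\varepsilon$, and $R_h\neq0$ on it. By (4.3),
$$
\int_0^\varepsilon\frac{\big(z'(\varphi)-z'(-\varphi)\big)\sin\varphi}{\sqrt{\cos\varphi-\cos\varepsilon}}\,d\varphi=0.
$$
If $z''(0)\neq0$, the integrand has a constant sign for small $\varepsilon$. Hence $z''(0)=0$, that is, $\psi''(z_0)=0$. We have shown that $\psi'\psi''\equiv0$, so $\psi'$ is constant.
\end{proof}

By Lemma 4 we have $B_k\cdot B_k=0$ for $k\in\Sigma'$. As noted above, $\Sigma''$ is then empty. After a shift of $z$, formula (4.1) becomes Example 2. This proves Theorem 1 when $P$ has an axis.

\section{General case}

Call an ordered pair $(k,l)$ of linearly independent vectors of $\Sigma$ {\it extremal} if, for every $r\geq0$, the only representation of $rk+l$ as a sum of $r+1$ elements of $\Sigma_0$ is $k+\ldots+k+l$, up to order. The following statement is proved in the Appendix.

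\begin{theorem}
Let $(k,l)$ be an extremal pair. Assume that the leading term of some integral is not invariant under the rotations about $k\times l$. Then:

{\rm (i)} $B_k\cdot B_k\neq0$ and $l\in\Pi_k$.

{\rm (ii)} If $k\cdot l\geq0$, then $k\cdot l=0$. In this case, in coordinates with $k=|k|e_1$ and $l=|l|e_2$,
$$
B_k\parallel(0,-i\mu,|k|),\qquad B_l\parallel(-i\mu,0,|l|),\qquad \mu^2=|k|^2+|l|^2. \eqno(5.1)
$$
\end{theorem}

Assume now that $P$ has no axis. By (3.3) and Lemma 2, $B_0=0$, and $\mathcal R$ and $\Sigma$ lie on finitely many lines through the origin. We shall show that $\Sigma$ does not span $\mathbb{R}^3$, so that $B$ is as in Example 1. Call a line through the origin {\it full} if it contains infinitely many points of $\Sigma$. Only finitely many points of $\Sigma$ lie outside the full lines.

\begin{lemma}
If a linear function attains a positive maximum on $\Sigma$, and the set $Q$ of maximum points is finite, then $Q$ lies on an affine line.
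\end{lemma}

\begin{proof}
Otherwise the convex hull of $Q$ is a polygon. Let $k$ be a vertex, and let $l,l'$ be the points of $Q\setminus\{k\}$ nearest to $k$ on the two edges at $k$. Suppose that $rk+l=m_0+\ldots+m_r$ with $m_j\in\Sigma_0$. Applying the linear function, we see that all $m_j$ belong to $Q$. Their average lies on an edge, so they all lie on this edge. Thus $m_j=k+t_j(l-k)$, where each $t_j$ is zero or at least 1, and $\sum t_j=1$.

Hence $(k,l)$ is extremal, and so is $(k,l')$. By Theorem 4, $k,l,l'\in\Pi_k$. But three non-collinear points of an affine plane which misses the origin are linearly independent, a contradiction.
\end{proof}

\begin{lemma}
Let $\ell$ be a full line and $l\in\Sigma\setminus\ell$. If the plane $\Pi$ spanned by $\ell$ and $l$ contains at most two full lines, then $l+\ell$ contains a point of $\Sigma$ other than $l$.
\end{lemma}

\begin{proof}
Assume the contrary. We first check that Lemma 3 applies to $k,l$ for all sufficiently long $k\in\Sigma\cap\ell$. Different $k$ give non-proportional vectors $m=k+l$. So for long $k$ we have $m\notin\mathcal R$, and $m$ lies in none of the finitely many planes, other than $\Pi$, spanned by two vectors of $\Sigma$.

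Let $m=k'+l'$ with $k',l'\in\Sigma$. Since $m\notin\mathcal R$, these vectors are independent, and so they span $\Pi$. If one of them lies on $\ell$, the other lies on $l+\ell$ and equals $l$. Otherwise they lie on two lines in $\Pi$ different from $\ell$, taken from a finite list. The components of $m$ along two such lines both tend to infinity with $k$. For long $k$ both lines would thus be full, which gives three full lines in $\Pi$. So the representation of $m$ is unique, and (3.4) holds.

Let $e$ be a unit vector of $\ell$. Let $k\to\infty$ along a sequence for which $B_k/|B_k|$ converges to some $\beta\neq0$. Then $\beta\cdot e=0$, and the planes $m^\perp$ converge to $e^\perp$. For $p\in e^\perp$ the vector $p\times\beta$ is parallel to $e$, so the limit of (3.4) is
$$
\det(p,\beta,e)\,\det(p,B_l,e)=0,\qquad p\in e^\perp.
$$
The first factor is not identically zero, hence $B_l\parallel e$.

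Now $B_k\cdot B_l=0$, and (3.4) takes the form $(p\cdot B_k)(p\cdot e)=0$ on $m^\perp$. As $m$ is not parallel to $e$, we get $B_k\parallel m$. Then $k\cdot(k+l)=0$, which is false for long $k$.
\end{proof}

Suppose that $\Sigma$ spans $\mathbb{R}^3$, and let $M$ be the span of the full lines. Each value of $\dim M$ leads to a contradiction.

If $M=0$, then $\Sigma$ is finite. A two-dimensional face of its convex hull contradicts Lemma 5.

If $M$ is a line $\ell$, the image of $\Sigma$ in $\mathbb{R}^3/\ell$ is finite, and its convex hull is a polygon with the origin inside. Take a linear function on $\mathbb{R}^3/\ell$ whose maximum on this polygon is attained along an edge. The corresponding set $Q\subset\Sigma$ is finite, so by Lemma 5 it lies on a line. This line is not parallel to $\ell$, because its image contains the edge. For $l\in Q$ we get $(l+\ell)\cap\Sigma=\{l\}$, contrary to Lemma 6.

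If $M$ is a plane, take a non-zero linear function vanishing on $M$. Again $Q$ is finite and lies on a line. At least one full line $\ell$ is not parallel to it, and $(l+\ell)\cap\Sigma=\{l\}$ for $l\in Q$. The plane spanned by $\ell$ and $l$ meets $M$ only in $\ell$, so this contradicts Lemma 6.

If $M=\mathbb{R}^3$, we use the Sylvester--Gallai theorem (see~\cite{AZ}) in its projective form: if finitely many lines through the origin span $\mathbb{R}^3$, then some plane contains exactly two of them. Let $\ell,\ell'$ be the only full lines in such a plane. This plane contains finitely many points of $\Sigma$ outside $\ell\cup\ell'$. Therefore $(l+\ell)\cap\Sigma=\{l\}$ for a long $l\in\Sigma\cap\ell'$, again contrary to Lemma 6.

The proof of Theorem 1 is complete, and Lemma 1 now gives Theorem 3.

\section{Two additional integrals}

We turn to Theorem 2. A field with zero mean which depends on one coordinate has two independent linear integrals, and the integrals of Example 3 were given above.

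Conversely, let there be three functionally independent integrals. Monomials in them are linearly independent, so the space of integrals of degree at most $N$ has dimension at least $cN^3$, with $c>0$. If all leading terms were invariant under the rotations about one vector $e$, they would be polynomials in $e\cdot p$ and $|p|^2$, and this dimension would be $O(N^2)$. So there is no such $e$. In particular, $B_0=0$ by (3.3).

By the hypothesis $\Sigma$ is then finite, and by Theorem 1 it does not span $\mathbb{R}^3$. If it lies on a line through the origin, $B$ depends on one coordinate. Suppose that it spans a plane. By the previous paragraph, Theorem 4 applies to every extremal pair.

Let $k$ be a longest vector of $\Sigma$, and let $l$ maximize $k\cdot l$ on $\Sigma\setminus\mathbb{R}k$. Since $\Sigma=-\Sigma$, we have $k\cdot l\geq0$. The pair $(k,l)$ is extremal. Indeed, if $rk+l=m_0+\ldots+m_r$, then one summand, say $m_0$, is not in $\mathbb{R}k$, and $k\cdot m_0\leq k\cdot l$. For the others $k\cdot m_j\leq|k|^2$, with equality only when $m_j=k$.

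By Theorem 4 the maximum $k\cdot l$ is zero, so $\Sigma$ lies on the orthogonal lines $\mathbb{R}k$ and $\mathbb{R}l$. Any $l'\in\Sigma\cap\mathbb{R}l$ can now play the role of $l$. By (5.1) the vector $B_k$ determines $|l'|$, so $l'=\pm l$. It follows that $(l,k')$ is extremal for each $k'\in\Sigma\cap\mathbb{R}k$, and in the same way $k'=\pm k$.

Thus $\Sigma=\{\pm k,\pm l\}$. Shift the origin so that the third components of $B_k$ and $B_l$ become real. Then (5.1) is exactly Example 3 with $\kappa_1=|k|$, $\kappa_2=|l|$. This proves Theorem 2.

\section{Appendix}

Here we prove Theorem 4. After a rotation and a common scaling of $x$ and $p$ we may assume that
$$
k=(1,0,0),\qquad l=(s,\eta,0),\quad \eta>0.
$$
Put $u=A_k=(0,u_2,u_3)$ and $v=A_l$. Let $F$ be an integral whose leading term $P$ is not invariant under the rotations about $e_3$. Introduce the polynomials
$$
U(\zeta,p)=\sum_{r\geq0}F^{(r)}_{rk}\zeta^r,\qquad V(\zeta,p)=\sum_{r\geq0}F^{(r+1)}_{rk+l}\zeta^r.
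$$
Since $(k,l)$ is extremal, only $L_k$ and $L_l$ occur in the equations (3.2) for these coefficients. The equations take the form
$$
XU=0,\qquad i(X+l\cdot p)V+L_lU=0, \eqno(7.1)
$$
where
$$
X=p_1\zeta\partial_\zeta+\zeta\big((u\cdot p)\partial_{p_1}-p_1\,u\cdot\partial_p\big).
$$

The field $X$ has the first integrals $I=(0,p_2,p_3)+\zeta u$ and $E=p\cdot p$. Their generic common level is the irreducible complex conic
$$
\mathcal C:\qquad p_1^2=E-(I-\zeta u)\cdot(I-\zeta u).
$$
Where $p_1\neq0$, the functions $\zeta,I,E$ are local coordinates, and $U$ depends on $I,E$ only. Hence $\nabla_pU=2U_E\,p+q$, where the vector $q=(0,U_{I_2},U_{I_3})$ is constant on $\mathcal C$. At $\zeta=0$ we have $U=P$, and so
$$
l\cdot q=\frac{\eta}{p_1}\,(p_1P_{p_2}-p_2P_{p_1}).
$$
By the assumption on $P$, this is non-zero on a generic conic. By (3.1),
$$
L_lU=i\big((v\cdot p)(l\cdot q)-(l\cdot p)(v\cdot q)\big).
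$$
Therefore (7.1) shows that the polynomial function $W=(v\cdot q-V)/(l\cdot q)$ on $\mathcal C$ satisfies
$$
(X+l\cdot p)W=v\cdot p. \eqno(7.2)
$$
This function is not constant. Indeed, for generic $I$ the values of $p$ on $\mathcal C$ span $\mathbb{C}^3$, so a constant $W$ would give $v=Wl$ and $B_l=0$.

Suppose that $u\cdot u=0$. Then $u_2\neq0$. On a generic conic $\zeta$ is a polynomial of degree two in $p_1$, and $X=(u\cdot I)\zeta\,d/dp_1$. The function $l\cdot p=sp_1+\eta(I_2-\zeta u_2)$ has degree two in $p_1$ as well. If $W$ has degree $d\geq1$ in $p_1$, the left-hand side of (7.2) has degree $d+2$, while the right-hand side has degree at most two. This contradiction shows that $B_k\cdot B_k=-u\cdot u\neq0$.

Rescaling $\zeta$ multiplies $u$ by a constant, so we may assume that $u\cdot u=-1$. The vectors $k,u$ and $n=k\times u$ are then mutually orthogonal, with squares $1,-1,-1$, and the vectors $k\pm u$ are isotropic. Put
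$$
\tau=u\cdot I,\qquad J=n\cdot I,\qquad \gamma=E+J^2,\qquad y=p_1+u\cdot p.
$$
The numbers $\tau,J,\gamma$ are independent parameters of the conic, and $y\neq0$ is a coordinate on it:
$$
p=\frac y2(k-u)-Jn+\frac{\gamma}{2y}(k+u),\qquad \zeta=\frac y2-\tau-\frac{\gamma}{2y},\qquad Xy=\zeta y.
$$
So $W=\sum W_jy^j$ is a Laurent polynomial. With $\lambda_\pm=l\cdot(k\pm u)$ we have
$$
(X+l\cdot p)\,y^j=\frac{j+\lambda_-}{2}\,y^{j+1}-\big((l\cdot n)J+j\tau\big)y^j+\frac{\gamma(\lambda_+-j)}{2}\,y^{j-1}. \eqno(7.3)
$$
The right-hand side of (7.2) contains only the powers $y^{-1},y^0,y^1$. As $W$ is not constant, it has either a highest power $y^d$ or a lowest power $y^{-d}$ with $d\geq1$. By (7.3), $\lambda_-=-d$ in the first case and $\lambda_+=-d$ in the second. Changing the sign of $u$ if necessary, we assume that $\lambda_-=-d$.

This means that $\eta u_2=s+d$, so $u_2$ is real. Since $u_3^2=-1-u_2^2$, the number $u_3$ is purely imaginary and $|u_3|>|u_2|$. As $B_k\parallel(0,-u_3,u_2)$, the plane $\Pi_k$ is spanned by $e_1,e_2$. This proves (i).

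Now let $s\geq0$. Then $\lambda_+=2s+d>0$. Replacing $v$ by $v-cl$ and $W$ by $W-c$ changes neither (7.2) nor $B_l$, so we may assume that $v\cdot(k+u)=0$. The right-hand side of (7.2) then has no negative powers of $y$. A lowest power $y^j$ of $W$ with $j\leq0$ would produce a non-zero term in $y^{j-1}$. Hence
$$
W=W_1y+\ldots+W_dy^d,\qquad W_d\neq0.
$$

Note that $l\cdot n=-\eta u_3\neq0$. The coefficients of $y^d,\ldots,y^2$ in (7.2) give successively $W_j=W_dw_j$, where $w_j(\tau,J,\gamma)$ is a polynomial of degree exactly $d-j$ in $J$. The coefficient of $y$ on the left-hand side is then $W_dw_0$, where $w_0$ is a polynomial of degree exactly $d$ in $J$. The coefficients of $y^1$ and $y^0$ yield
$$
2W_dw_0=v\cdot(k-u),\qquad \gamma(\lambda_+-1)W_dw_1=-2(v\cdot n)J.
$$
Eliminating $W_d$, we obtain
$$
\gamma(\lambda_+-1)\big(v\cdot(k-u)\big)\,w_1=-4(v\cdot n)\,Jw_0.
$$
This holds for generic $\tau,J,\gamma$, hence identically. Comparing the degrees in $J$, we get $v\cdot n=0$. So $v$ is a non-zero multiple of $k+u$, and therefore $\lambda_+=1$.

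The equality $2s+d=1$ gives $s=0$ and $d=1$. Thus $u=(0,1,i\mu)/\eta$ with $\mu^2=1+\eta^2$, and
$$
B_k\parallel k\times u\parallel(0,-i\mu,1),\qquad B_l\parallel l\times(k+u)\parallel(-i\mu,0,\eta).
$$
This is (5.1), and Theorem 4 follows.

\end{document}
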